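\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Thomae Formulae Beyond Invariant Divisors on Abelian Covers of $\mathbb{CP}^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Thomae \cite{Th} showed that on a hyperelliptic curve, a power of each non-vanishing even theta constant is a power of a period determinant times a product of differences of the branching values. This was carried over to cyclic covers of $\mathbb{CP}^{1}$ in \cite{BR}, \cite{Na}, \cite{EG}, \cite{Ko}, and \cite{Z}, and then to all abelian covers by Kopeliovich and Zemel \cite{KZ}. Their formula contains an undetermined constant. Its value is classical for hyperelliptic curves (see \cite{Fa}), and was found for one family of cyclic covers in \cite{EG} and for triple covers in \cite{MT}.

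All these formulae, and the versions for theta derivatives in \cite{EKZ} and \cite{Be}, assume that the characteristic comes from a divisor that is invariant under the Galois group $A$. When $A$ is not cyclic this leaves out even some invariant characteristics, since an invariant divisor class need not contain an invariant divisor. Proposition 8.2 of \cite{KZ} exhibits covers to which the formula never applies. For arbitrary torsion characteristics, \cite{SB} expresses quotients of theta constants through determinants of twisted differentials, but the torsion point has to be supplied as an input. We ask which theta constants can be written down from the branching values alone. We prove a closed formula, with its constant, for a larger set of characteristics that contains all the invariant ones. We then show that when there are enough branching values, no other theta constant has a formula of this kind.

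\smallskip

Let $X\to\mathbb{CP}^{1}$ be an abelian cover of genus $g\geq1$, with group $A$ of order $n$ and branching values $\lambda_{1},\ldots,\lambda_{r}\in\mathbb{C}$. Denote the local monodromy at $\lambda_{j}$ by $\sigma_{j}\in A$, and its order by $o_{j}$. Let $J_{1}\subseteq J(X)$ consist of the classes of the invariant divisors of degree 0, and set
\[J_{k+1}=\{\eta\in J(X)\,|\,\eta-\sigma^{*}\eta\in J_{k}\text{ for all }\sigma\in A\}.\]
We view a characteristic $e$ as a divisor class of degree $g-1$. It has \emph{class 1} if it contains an invariant divisor, and \emph{class at most $k+1$} if $e-\sigma^{*}e\in J_{k}$ for all $\sigma\in A$. Thus \cite{KZ} treats class 1, and every invariant characteristic has class at most 2. On a hyperelliptic curve the characteristics of class at most $k$ are those of order dividing $2^{k}$. With $\tau$ the period matrix and $C$ the matrix of $\mathfrak{a}$-periods of the standard differentials, our first result (Theorem \ref{main}) is the following.

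\begin{thmnn}
If $e$ has class at most 2, then up to a root of unity
\[\theta[e]^{2n}(0,\tau)=(\kappa\det C)^{n}\prod_{i<j}(\lambda_{i}-\lambda_{j})^{m_{ij}}\cdot\det M_{e},\qquad\kappa=\frac{\prod_{j}o_{j}^{n/4o_{j}}}{(2\pi n)^{g}\,n^{n/2}}.\]
The exponents $m_{ij}\in\mathbb{Q}$ and the matrix $M_{e}$ are given in Definition \ref{matrix}. Each non-zero entry of $M_{e}$ is a root of unity times $\lambda_{j}^{k}\prod_{i\neq j}(\lambda_{j}-\lambda_{i})^{-a_{i}}$ with $a_{i}\in\mathbb{Q}$.
\end{thmnn}

In class 1 the matrix splits into Vandermonde blocks, and we get back the product of \cite{KZ}. In the smallest new example that product is a geometric mean, and our determinant is the corresponding arithmetic mean.

Now let the branching values vary, and consider $F_{e}=\theta[e]^{2}(0,\tau)/\det C$ as a function of them. The second result (Theorem \ref{range}) finds the exact range of each type of formula.

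\begin{thmnn}
Assume that $A$ is generated by elements occurring at least $7n^{6}$ times among the $\sigma_{j}$. Let $e$ be any rational characteristic with $F_{e}\not\equiv0$.
\begin{enumerate}[(i)]
\item A power of $F_{e}$ is rational in the $\lambda_{j}$ if and only if $e$ has class 1.
\item A power of $F_{e}$ is rational in the $\lambda_{j}$ and in roots of their differences if and only if $e$ has class at most 2.
\item $F_{e}$ is expressible by radicals if and only if $e$ has finite class.
\end{enumerate}
\end{thmnn}

The bound $7n^{6}$ does not depend on the order of $e$, and we have not tried to optimize it. Some bound is needed, since for $r=3$ every $F_{e}$ is a constant times a product of powers of differences. We do not determine the root of unity in the first theorem.

\smallskip

The formula comes from the endomorphisms of the direct image of the line bundle of $e$, which involve only the differences $e-\sigma^{*}e$. We normalize determinants of twisted differentials by theta quotients, in the spirit of \cite{Fa} and \cite{SB}. The constant is found from the theorem of \cite{KZ} on an auxiliary cover, by degenerations like those in \cite{Fa}, \cite{EG}, and \cite{MT}. The second theorem uses Korotkin's relation \cite{Kr} between theta constants and the tau function \cite{JMU} of a Schlesinger system. Its main step shows that a single theta constant remembers most of the monodromy of that system. The ``if'' part of (iii) is a soft statement, close to results on torsion points in \cite{AI} and \cite{Ar}.

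\smallskip

There are 7 sections. Section \ref{Mon} encodes characteristics by matrices and defines $M_{e}$. Section \ref{Det} compares theta constants with a determinant, which Section \ref{Eval} evaluates. Section \ref{Thomae} finds the constant and proves the formula. Section \ref{Rigid} recovers monodromy from theta constants, Section \ref{Rad} proves the second theorem, and Section \ref{Ex} works out examples.

\section*{List of Notation}

\noindent $x\doteq y$ --- $x$ equals $y$ times a root of unity.

\noindent $\mathfrak{a}_{i}$, $\mathfrak{b}_{i}$ --- A canonical homology basis of $X$.

\noindent $D_{\infty}$ --- The polar divisor of the covering map $z:X\to\mathbb{CP}^{1}$.

\noindent $\mathbf{e}(x)$ --- The number $e^{2\pi ix}$.

\noindent $h$ --- The number $g-1+n=\sum_{j}n(o_{j}-1)/2o_{j}$.

\noindent $K_{X}$ --- The canonical bundle of $X$.

\noindent $\theta[e]$, $\theta[e](w)$, $\theta(w)$ --- Short for $\theta[e](0,\tau)$, $\theta[e](w,\tau)$, $\theta[0](w,\tau)$.

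\noindent $u$ --- The Abel--Jacobi map.

\noindent $1_{S}$ --- The indicator vector of a set $S\subseteq\{1,\ldots,r\}$.

\section{Characteristics and Monodromy Matrices \label{Mon}}

This section translates a rational characteristic into a tuple of monomial matrices, and defines the terms of our formula. Note that the relation $\doteq$ ignores the branches of rational powers. If it holds between non-vanishing continuous functions, then the root of unity is locally constant.

Fix non-intersecting paths from $\infty$ to the $\lambda_{j}$, numbered in cyclic order, and a branch of $\log(z-\lambda_{j})$ on the $j$th path. For $a\in\mathbb{Q}^{r}$ with $t_{a}=\sum_{j}a_{j}\in\mathbb{Z}$ set
\[y_{a}=\prod_{j}(z-\lambda_{j})^{a_{j}},\qquad y_{a,j}=\prod_{i\neq j}(\lambda_{j}-\lambda_{i})^{a_{i}},\qquad V(a)=\prod_{i<j}(\lambda_{i}-\lambda_{j})^{a_{i}a_{j}}.\]
Here $y_{a}/z^{t_{a}}\to1$ at $\infty$, and $y_{a,j}$ is the limit of $y_{a}/(z-\lambda_{j})^{a_{j}}$ along the $j$th path. Vandermonde's formula gives
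\begin{equation}
\det\big(\lambda_{j}^{k}/y_{a,j}\big)_{j\in S,\ 0\leq k<|S|}\doteq V(a-1_{S})/V(a). \label{vand}
\end{equation}

Let $\mathcal{E}$ be the set of $a$ with $a_{j}\in\frac{1}{o_{j}}\mathbb{Z}\cap[0,1)$ and $t_{a}\in\mathbb{Z}$. It is a group under addition modulo 1, and contains the character group $\widehat{A}$ via $\chi(\sigma_{j})=\mathbf{e}(a_{j})$. For $a\in\mathcal{E}$ the function $y_{a}$ is locally meromorphic on $X$, and it is single-valued exactly when $a\in\widehat{A}$. Hence $a\mapsto\mathrm{div}(1/y_{a})$ identifies $\mathcal{E}/\widehat{A}$ with $J_{1}$. On each coset of $\widehat{A}$ the coordinate $a_{j}$ takes each of its values $n/o_{j}$ times, so the $t_{a}$ in a coset add up to $h$. As in \cite{KZ}, $C$ is the matrix of $\mathfrak{a}$-periods of the basis $z^{k}dz/y_{a}$, with $a\in\widehat{A}$ and $0\leq k\leq t_{a}-2$, of the holomorphic differentials. We put $\Lambda=\prod_{a\in\widehat{A}}V(a)$.

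\smallskip

The characteristic $e$ of a line bundle $L$ of degree $g-1$ is $u(L)$ plus the vector of Riemann constants, so that $\theta[e]=0$ if and only if $h^{0}(L)>0$. It is \emph{rational} if it is a torsion point, that is, if $L^{2k}\cong K_{X}^{k}$ for some $k\geq1$. In this case the theta transformation law \cite{Ig} shows that up to a root of unity, $F_{e}$ does not depend on the homology basis.

Fix such an isomorphism. For a local coordinate $t$, let $\sqrt{dt}$ denote a local section of $L$ whose $2k$th power is $\doteq(dt)^{k}$. Label the sheets near $\infty$ by $A$, and choose $\sqrt{dz}$ on each. A meromorphic section of $L$ is then $f\sqrt{dz}$ for a row vector $f=(f_{\rho})_{\rho\in A}$ of functions of $z$, and continuation around $\lambda_{j}$ takes $f$ to $fG_{j}$. Let $W_{\sigma}$ be the space of matrices supported on the positions $(\sigma\rho,\rho)$. Then $G_{j}\in W_{\sigma_{j}}$, and its non-zero entries are roots of unity. So the $G_{j}$ generate a finite group $\Gamma_{e}$, whose quotient by its diagonal subgroup is $A$.

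At a point $P$ over $\lambda_{j}$ we use a coordinate with $t^{o_{j}}=z-\lambda_{j}$. For $0\leq b<o_{j}$, the section that is $t^{b}\sqrt{dt}$ near $P$ and 0 near the rest of the fiber equals
\begin{equation}
v_{P,b}\,(z-\lambda_{j})^{(2b+1-o_{j})/2o_{j}}\sqrt{dz}. \label{local}
\end{equation}
The vector $v_{P,b}$ is supported on the $o_{j}$ sheets meeting at $P$, where its entries are $\doteq o_{j}^{-1/2}$. These vectors form an orthonormal eigenbasis for $G_{j}$. Thus $G_{j}=\mathbf{e}(\Theta_{j})$ for a unique Hermitian matrix $\Theta_{j}$ whose eigenvalues are the exponents in Equation \eqref{local}. They lie in $(-\frac{1}{2},\frac{1}{2})$.

If $\eta$ is a line bundle of degree 0 with a trivialized power, then a \emph{unit frame} of $\eta$ is a local section having a power equal to 1. For $\eta_{\sigma}=L\otimes\sigma^{*}L^{-1}$, which represents $e-\sigma^{*}e$, we take the unit frames $\sqrt{dz}/\sigma^{*}\sqrt{dz}$. Conjugation by $\Gamma_{e}$ on $W_{\sigma}$ is then the monodromy of $z_{*}\eta_{\sigma}$.

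\begin{lem}
Characteristics of finite class are rational. A rational $e$ has class at most $k$ if and only if $\Gamma_{e}$ is nilpotent of class at most $k$. \label{class}
\end{lem}

\begin{proof}
The sum of the $A$-translates of a divisor of degree $d$ is equivalent to $dD_{\infty}$. Hence $nJ_{k+1}\subseteq J_{k}$ and $L^{2n}\cong K_{X}^{n}\otimes\bigotimes_{\sigma}\eta_{\sigma}^{2}$, which gives the first assertion.

We prove the second one by induction, together with its analogue for torsion bundles $\eta$, namely that $\eta\in J_{k}$ if and only if the monodromy group of $z_{*}\eta$ has class at most $k$. The monodromy representation is induced from a character. Its image is abelian exactly when this character extends to $\pi_{1}(\mathbb{CP}^{1}\setminus\{\lambda_{j}\}_{j})$. This means that some $y_{q}\sqrt{dz}$ is a meromorphic section of $L$ (or some $y_{q}$ is one of $\eta$), which is equivalent to the existence of an invariant divisor. This settles $k=1$. For $k\geq2$ the $k$th term of the lower central series is diagonal, so it is central if and only if it is scalar. This happens exactly when the group acts on every $W_{\sigma}$ with class at most $k-1$, and the induction hypothesis applies.
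\end{proof}

Let $e$ have class at most 2, and let $\mathcal{E}_{\sigma}\subseteq\mathcal{E}$ be the coset of $\widehat{A}$ corresponding to $\eta_{\sigma}\in J_{1}$. For $a\in\mathcal{E}_{\sigma}$ the function $1/y_{a}$ represents, in unit frames, a meromorphic section of $\eta_{\sigma}$. The operator $y_{a}^{-1}\sigma^{*}$ on sections of $L$ has the form $f\mapsto y_{a}^{-1}fw_{\sigma,a}$. Here $w_{\sigma,a}\in W_{\sigma}$ has roots of unity as its non-zero entries, and
\[G_{j}w_{\sigma,a}G_{j}^{-1}=\mathbf{e}(a_{j})w_{\sigma,a}\qquad\text{for all }j.\]
So $\mathcal{E}_{\sigma}$ and the $w_{\sigma,a}$ are found by diagonalizing the action of the $G_{j}$ on $W_{\sigma}$. They do not depend on the branching values.

\begin{defn}
The rows of $M_{e}$ are indexed by $(j,P,Q,b,c)$, where $P$ and $Q$ lie over $\lambda_{j}$ and $0\leq b<c<o_{j}$. Its columns are indexed by $(\sigma,a,k)$, where $\sigma\in A$, $a\in\mathcal{E}_{\sigma}$, and $0\leq k<t_{a}$. The corresponding entry is
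\[\big(v_{P,b}\,w_{\sigma,a}\,\overline{v}_{Q,c}^{\,t}\big)\,\lambda_{j}^{k}/y_{a,j}.\]
We also set $m_{ij}=n\sum_{a\in\widehat{A}}a_{i}a_{j}+\sum_{\sigma\in A}\sum_{a\in\mathcal{E}_{\sigma}}a_{i}a_{j}$. \label{matrix}
\end{defn}
There are $nh$ rows and $nh$ columns, and the factor in parentheses is 0 or a root of unity. If $e$ is invariant then $\mathcal{E}_{\sigma}=\widehat{A}$ for all $\sigma$.

\section{Theta Constants and Endomorphisms \label{Det}}

Here we attach a determinant $\mathcal{D}(e)$ to every rational characteristic, and show that it is proportional to $\theta[e]^{2n}$.

For $\eta$ of degree 0 the space $\mathcal{H}(\eta)=H^{0}(\eta\otimes K_{X}(D_{\infty}))$ has dimension $h$. An element $\phi=(\phi_{\sigma})\in\bigoplus_{\sigma}\mathcal{H}(\eta_{\sigma})$ defines a meromorphic endomorphism $T_{\phi}=\sum_{\sigma}\frac{\phi_{\sigma}}{dz}\sigma^{*}$ of $z_{*}L$. For $(j,P,Q,b,c)$ as in Definition \ref{matrix}, apply $T_{\phi}$ to the section \eqref{local} and take the coefficient of $t^{c-o_{j}}\sqrt{dt}$ at $Q$. These coefficients define a linear map
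\[\ell:\textstyle\bigoplus_{\sigma}\mathcal{H}(\eta_{\sigma})\to\mathbb{C}^{nh}.\]
Using arbitrary local frames in place of $\sqrt{dt}$, we can define $\ell$ for any $L$ of degree $g-1$. Multiplying the frames by units changes $\ell$ by a transformation that is triangular with respect to $c-b$. Its diagonal entries are the quotients of the values of these units at $P$ and at $Q$.

\begin{lem}
The map $\ell$ is invertible if and only if $h^{0}(L)=0$. \label{kernel}
\end{lem}

\begin{proof}
Every meromorphic endomorphism of $z_{*}L$ is $T_{\phi}$ for unique meromorphic $\phi_{\sigma}$. It vanishes at $\infty$ exactly when the $\phi_{\sigma}$ have at most simple poles on $D_{\infty}$. Near $\lambda_{j}$ the sections \eqref{local} form a basis of $z_{*}L$, and their exponents differ by at most $\frac{o_{j}-1}{o_{j}}$. So if $T_{\phi}$ is holomorphic there then so are the $\phi_{\sigma}$. Conversely, for holomorphic $\phi_{\sigma}$ the image of \eqref{local} has order at least $b+1-o_{j}$, so $\ell$ lists all its polar coefficients. Thus $\ker\ell=H^{0}(\mathrm{End}(z_{*}L)(-1))$. This space vanishes exactly when all the line bundle summands of $z_{*}L$ have the same degree. As $z_{*}L$ has Euler characteristic 0, this means $z_{*}L\cong\mathcal{O}(-1)^{n}$, or equivalently $h^{0}(L)=0$.
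\end{proof}

To take the determinant of $\ell$ we need generators of the lines $\bigwedge^{h}\mathcal{H}(\eta)$. We view $\phi_{1}\wedge\cdots\wedge\phi_{h}$ as the section $\det\phi_{k}(P_{l})$ on $X^{h}$, and put
\[\Phi_{0}=\Lambda\cdot\bigwedge_{a\in\widehat{A},\ 0\leq k<t_{a}}z^{k}dz/y_{a}.\]
Let $w$ be the characteristic of $P_{1}+\cdots+P_{h}-D_{\infty}$. For general $P_{2},\ldots,P_{h}$, Riemann's theorem says that the zeros of $\theta(w)$ in $P_{1}$ form the unique divisor in $|K_{X}+D_{\infty}-P_{2}-\cdots-P_{h}|$. The section $\Phi_{0}$ vanishes on it too, so $\Phi_{0}/\theta(w)$ has no new poles.

Write $x\in\mathbb{C}^{g}$ as $\tau x'+x''$ with $x'$ and $x''$ real, and set $B(x,y)=x'^{t}y$. For rational $x$ we have
\begin{equation}
\theta[x](w)\doteq\mathbf{e}\big(\tfrac{1}{2}B(x,x)+B(x,w)\big)\theta(w+x). \label{shift}
\end{equation}
Let $\eta(x)$ be the bundle whose sections are the multi-valued functions with multipliers 1 along $\mathfrak{a}_{i}$ and $\mathbf{e}(x_{i})$ along $\mathfrak{b}_{i}$. Its class in $J(X)$ is $x$, and for rational $x$ it has the unit frame $\mathbf{e}(B(x,u(P)))$. The antisymmetric section $\Phi_{0}\theta(w-x)/\theta(w)$ generates $\bigwedge^{h}\mathcal{H}(\eta(x))$ and is holomorphic in $x$. So for torsion $\eta$ there is a generator $\Phi_{\eta}$ whose expression in unit frames is
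\begin{equation}
\Phi_{\eta}=\Phi_{0}\cdot\theta[-\eta](w)/\theta(w). \label{Phi}
\end{equation}
For rational $e$, let $\mathcal{D}(e)$ be the determinant of $\ell$ with respect to $\bigwedge_{\sigma}\Phi_{\eta_{\sigma}}$. Up to a root of unity it depends only on the image of $e$ in $J(X)$.

\begin{prop}
There is a number $c(X)\neq0$ such that $\theta[e]^{2n}\doteq c(X)\mathcal{D}(e)$ for every rational $e$. \label{proportional}
\end{prop}

\begin{proof}
Let $L_{0}$ have characteristic 0, and put $L=L_{0}\otimes\eta(x)$. Then $\eta_{\sigma}\cong\eta(x_{\sigma})$, where $x_{\sigma}$ is $x-\sigma^{*}x$ plus a fixed half-period. Use the frames of $\eta(x)$ given by branches of the function 1, and normalize these isomorphisms to equal 1 at a base point. They are then holomorphic in $x$. The determinant of $\ell$ in these frames, with respect to the generators $\Phi_{0}\theta(w-x_{\sigma})/\theta(w)$, is an entire function $f(x)$. By Lemma \ref{kernel} it has the same zero set as $\theta(x)$.

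For rational $x$ we pass from $f(x)$ to $\mathcal{D}(x)$ by three changes. We replace the frames at the ramification points by $\sqrt{dt}$, we rescale the isomorphisms so that they match unit frames at the base point (hence everywhere), and we replace the generators by the $\Phi_{\eta_{\sigma}}$. The first two changes contribute exponentials of $\mathbb{R}$-affine functions of $x$. By Equation \eqref{shift}, the third contributes another such factor and $\mathbf{e}\big(\frac{1}{2}\sum_{\sigma}B(x_{\sigma},x_{\sigma})\big)$, up to a root of unity. Similarly $\theta[x]^{2n}\doteq\mathbf{e}(nB(x,x))\theta(x)^{2n}$.

Now $B(x,x)$ is a holomorphic quadratic form plus a multiple of the $A$-invariant Hermitian form $\|x\|^{2}=\overline{x}^{t}(\mathrm{Im}\,\tau)^{-1}x$. Since $\sum_{\sigma}\sigma^{*}=0$ on $\mathbb{C}^{g}$, we have $\sum_{\sigma}\|x-\sigma^{*}x\|^{2}=2n\|x\|^{2}$. The Hermitian terms therefore cancel, and for rational $x$ with $\theta(x)\neq0$ we obtain
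\[\mathcal{D}(x)/\theta[x]^{2n}\doteq\mathbf{e}(l(x))\,f_{1}(x)/\theta(x)^{2n}.\]
Here $l$ is real-valued and $\mathbb{R}$-linear, and $f_{1}$ is entire with the same zero set as $\theta$. By density $|f_{1}/\theta^{2n}|$ is periodic. The theta divisor is irreducible, so either $f_{1}/\theta^{2n}$ or its inverse is entire, and being bounded it is constant. Finally, the left hand side is periodic up to roots of unity. So $l$ takes rational values on the period lattice, and hence at all rational $x$.
\end{proof}

\section{Evaluating the Determinant \label{Eval}}

We now remove the theta functions from the definition of $\mathcal{D}(e)$ in class at most 2. We shall use the fact that the character table of an abelian group of order $k$ has determinant $\doteq k^{k/2}$.

\begin{lem}
If $\eta\in J_{1}$ corresponds to the coset $\mathcal{F}\subseteq\mathcal{E}$, then
\[\Phi_{\eta}\doteq\prod_{a\in\mathcal{F}}V(a)\cdot\bigwedge_{a\in\mathcal{F},\ 0\leq k<t_{a}}z^{k}dz/y_{a}.\]
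Consequently, for $e$ of class at most 2 we have $\mathcal{D}(e)\doteq\prod_{\sigma}\prod_{a\in\mathcal{E}_{\sigma}}V(a)\cdot\det M_{e}$. \label{explicit}
\end{lem}

\begin{proof}
For $l\geq0$ let $\Omega_{\mathcal{F}}^{l}$ be the asserted expression, but with $0\leq k<t_{a}+l$. These $h+ln$ differentials form a basis of $H^{0}(\eta\otimes K_{X}((l+1)D_{\infty}))$. The argument leading to Equation \eqref{Phi} gives constants $c_{\mathcal{F}}^{l}\neq0$ such that
\begin{equation}
\Omega_{\mathcal{F}}^{l}\big/\Omega_{\widehat{A}}^{l}=c_{\mathcal{F}}^{l}\,\theta[-\eta](w)/\theta(w), \label{cF}
\end{equation}
where $w$ is now the characteristic of $\sum_{i}P_{i}-(l+1)D_{\infty}$. We must show that $c_{\mathcal{F}}^{0}\doteq1$.

Take $b$ with $b_{j}\in\frac{1}{o_{j}}\mathbb{Z}\cap[0,1]$ and $t_{b}=l$. Let $ln$ of the points tend to the zero divisor $\Xi$ of $y_{b}$, and keep the other $h$ general. In both determinants, the corresponding rows get replaced by the first $o_{j}b_{j}$ Taylor coefficients at each point over each $\lambda_{j}$. The differential $z^{k}dz/y_{a}$ contributes only to the coefficient of order $o_{j}-1-o_{j}a_{j}$, and only for $j$ in $S_{a}=\{j\,|\,a_{j}+b_{j}\geq1\}$. Put $a'=a+b-1_{S_{a}}\in\mathcal{E}$. Replace the monomials $z^{k}$ with $k\geq|S_{a}|$ by the polynomials $z^{k}\prod_{j\in S_{a}}(z-\lambda_{j})$ with $0\leq k<t_{a'}$. The resulting differentials $y_{b}\cdot z^{k}dz/y_{a'}$ vanish on $\Xi$, so the matrix becomes block triangular.

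The block of Taylor coefficients is a product of two block diagonal matrices. The first has one block for each $j$ and each order. Up to roots of unity on the rows and columns, this block is $o_{j}$ times the character table of $A/\langle\sigma_{j}\rangle$, whatever $\mathcal{F}$ is. The second has one block for each $a$, of determinant $\doteq V(a'-b)/V(a)$ by Equation \eqref{vand}. The product $\prod_{a'}V(a'-b)/V(a')$ does not depend on $\mathcal{F}$ either, because $\sum_{a'}a'$ does not. Hence the left hand side of Equation \eqref{cF} becomes $\doteq\Omega_{\mathcal{F}+b}^{0}\big/\Omega_{\widehat{A}+b}^{0}$, evaluated at the $h$ general points.

Let $w_{0}$ be the characteristic attached to these $h$ points, and $\xi$ the class of $\mathrm{div}(1/y_{b})$. Then $w=w_{0}-\xi$, and by Equation \eqref{shift} the theta quotient in Equation \eqref{cF} is $\doteq\theta[-\eta-\xi](w_{0})/\theta[-\xi](w_{0})$. It follows that
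\[c_{\mathcal{F}}^{l}\doteq c_{\mathcal{F}+b}^{0}\big/c_{\widehat{A}+b}^{0}.\]
Vectors $b$ with entries 0 and 1 give $c_{\mathcal{F}}^{l}\doteq c_{\mathcal{F}}^{0}$ for $l\leq r$. Vectors $b\in\mathcal{E}$ then show that $c^{0}$ is a homomorphism from the finite group $\mathcal{E}/\widehat{A}$ to $\mathbb{C}^{\times}$ modulo the roots of unity. The latter group is torsion-free, so $c_{\mathcal{F}}^{0}\doteq1$.

For the last assertion, $z^{k}dz/y_{a}\in\mathcal{H}(\eta_{\sigma})$ acts by $f\mapsto z^{k}y_{a}^{-1}fw_{\sigma,a}$. Applying this to the sections \eqref{local} shows that $M_{e}$ is the matrix of $\ell$ in these bases.
\end{proof}

Suppose that $e$ has class 1. The $\Theta_{j}$ then commute, and we let $\mathcal{Q}\subseteq\mathbb{Q}^{r}$ be the set of their $n$ joint eigenvalues. Modulo $\mathbb{Z}^{r}$ it is a coset of $\widehat{A}$, and $\sum_{q\in\mathcal{Q}}q=0$. The sections $y_{q}\sqrt{dz}$ split $z_{*}L$ as $\bigoplus_{q}\mathcal{O}(-1-t_{q})$, so $\theta[e]\neq0$ exactly when $t_{q}=0$ for all $q\in\mathcal{Q}$.

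\begin{lem}
If $e$ has class 1 and $\theta[e]\neq0$, then $\mathcal{D}(e)\doteq n^{nh/2}\prod_{q\in\mathcal{Q}}V(q)^{2n}$. \label{classone}
\end{lem}

\begin{proof}
For a suitable choice of $\sqrt{dz}$ on the sheets, each $G_{j}$ is a scalar times the permutation matrix of $\sigma_{j}$. The joint eigenvectors $v_{q}$ are then the characters of $A$ divided by $\sqrt{n}$. For each $j$ and $b$, they are related to the $v_{P,b}$ by a unitary multiple of a character table, up to roots of unity. So using them in the rows of $M_{e}$ changes the determinant by a root of unity. For each of the $h$ pairs $(a,k)$, replace the $w_{\sigma,a}$ by the matrix units $v_{q}\mapsto v_{q'}$ with $q'\equiv q-a$. The transition matrix is the character table of $A$, and this extracts the factor $n^{nh/2}$.

What remains has one diagonal block for each pair $(q,q')$. It is the matrix from Equation \eqref{vand} with $S=\{j\,|\,q_{j}<q_{j}'\}$ and $a=q-q'+1_{S}$, and its determinant is $\doteq V(q-q')/V(a)$. The denominators cancel the product in Lemma \ref{explicit}. Finally, $\prod_{q,q'}V(q-q')\doteq\prod_{q}V(q)^{2n}$ because $\sum_{q}q=0$.
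\end{proof}

\section{The Thomae Formula \label{Thomae}}

It remains to find $c(X)$. Since $X$ may have no non-vanishing theta constant of class 1, we first treat a larger cover that has one, and then let it break into two copies of $X$. We start from Theorem 6.6 of \cite{KZ}, with the exponents written as in Proposition 5.4 there.

\begin{thm}[Kopeliovich--Zemel]
If $e$ has class 1 and $\theta[e]\neq0$, then $\theta[e]^{2}\doteq\alpha\,\Lambda\det C\prod_{q\in\mathcal{Q}}V(q)^{2}$ for a number $\alpha$ that does not depend on the branching values. \label{KZthm}
\end{thm}

Let $Y$ be the $A$-cover with monodromy $\sigma_{j}$ at $\lambda_{j}$ and $\sigma_{j}^{-1}$ at $r$ further points $\lambda_{j}'$. We mark its invariants by the letter $Y$. Thus $g_{Y}=2g+n-1$ and $h_{Y}=2h$, and the constant $\kappa$ from the Introduction satisfies
\begin{equation}
(2\pi)^{n-1}n^{n/2-1}\kappa_{Y}=\kappa^{2}. \label{kappaY}
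\end{equation}
We use the standard behavior of periods when a curve acquires nodes (Chapter III of \cite{Fa}). Take as $\mathfrak{a}$-cycles those of the normalized components, together with a basis of vanishing cycles. Then the block of the period matrix belonging to the components tends to their period matrix, the mixed block is bounded, and the least eigenvalue of the imaginary part of the remaining block tends to $\infty$. Below, $s\to0$ through positive values, and $\sim$ means that the quotient tends to a root of unity.

\begin{lem}
We have $c(Y)\doteq(\kappa_{Y}\Lambda_{Y}\det C_{Y})^{n}$. \label{double}
\end{lem}

\begin{proof}
Let $e$ come from the divisor that contains each point over $\lambda_{j}'$ with multiplicity $o_{j}-1$, minus $D_{\infty}$. All the elements of $\mathcal{Q}$ have the form $(q,-q)$, so $\theta[e]\neq0$. By Lemma \ref{classone}, it suffices to show that the constant of Theorem \ref{KZthm} is
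\begin{equation}
\alpha\doteq n^{h}\kappa_{Y}=(2\pi)^{-g_{Y}}n^{-(g_{Y}+1)/2}\textstyle\prod_{j=1}^{r}o_{j}^{n/2o_{j}}. \label{alphaY}
\end{equation}

Take $\lambda_{j}'=\lambda_{j}+s$. The limit curve consists of $n$ sheets, and of one more rational component for each $j$ and each coset of $\langle\sigma_{j}\rangle$. Its dual graph $\mathcal{G}$ has an edge $(\rho,j)$ joining the sheet $\rho$ to the component of $j$ and $\rho\langle\sigma_{j}\rangle$. As $\mathfrak{a}$-cycles we take the vanishing cycles of the edges outside a spanning tree. For a non-trivial $\chi\in\widehat{A}$ put $S_{\chi}=\{j\,|\,\chi(\sigma_{j})\neq1\}$. The exponent of $\lambda_{j}-\lambda_{j}'$ in Theorem \ref{KZthm} is $\sum_{a\in\widehat{A}}a_{j}(1-a_{j})-2\sum_{q}q_{j}^{2}$. It vanishes, since both terms equal $n(o_{j}^{2}-1)/6o_{j}^{2}$. The whole product of differences in that theorem is therefore $\sim\prod_{\chi}V(1_{S_{\chi}})$.

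On the sheet $\rho$, the differentials defining $C_{Y}$ tend to $\overline{\chi}(\rho)z^{k}dz/\prod_{j\in S_{\chi}}(z-\lambda_{j})$ with $0\leq k\leq|S_{\chi}|-2$. Their residues form a basis of $H_{1}(\mathcal{G},\mathbb{C})\subseteq\mathbb{C}^{A}\otimes\mathbb{C}^{r}$. Fix $j_{\chi}\in S_{\chi}$, and consider the second basis $\overline{\chi}\otimes(1_{\{j\}}-1_{\{j_{\chi}\}})$ with $j\in S_{\chi}\setminus\{j_{\chi}\}$. The first basis has determinant $\pm\prod_{\chi}V(1_{S_{\chi}})^{-1}$ with respect to the second. The Gram determinant of the second is $n^{g_{Y}}\prod_{\chi}|S_{\chi}|$.

The coordinates outside the tree identify $H_{1}(\mathcal{G},\mathbb{Z})$ with $\mathbb{Z}^{g_{Y}}$, and the Gram determinant of this lattice is the number of spanning trees. Eliminating the coset vertices from the Laplacian of $\mathcal{G}$ leaves an operator on $\mathbb{C}^{A}$ with eigenvalue $|S_{\chi}|$ on $\chi$. By the matrix-tree theorem, that number is thus $\frac{1}{n}\prod_{j}o_{j}^{n/o_{j}}\prod_{\chi}|S_{\chi}|$. If $j_{\overline{\chi}}=j_{\chi}$ then complex conjugation permutes the second basis, so its determinant with respect to the lattice is real or imaginary. Altogether
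\[\det C_{Y}\sim(2\pi)^{g_{Y}}n^{(g_{Y}+1)/2}\textstyle\prod_{j}o_{j}^{-n/2o_{j}}\prod_{\chi}V(1_{S_{\chi}})^{-1}.\]
In particular $\theta[e]$ has a non-zero limit. Since $\mathrm{Im}\,\tau_{Y}\to\infty$, the theta series shows that this limit is a root of unity, and Equation \eqref{alphaY} follows.
\end{proof}

\begin{prop}
We have $c(X)\doteq(\kappa\Lambda\det C)^{n}$. \label{constant}
\end{prop}

\begin{proof}
After translating $z$ we may assume that no $\lambda_{j}$ is 0, and we take $\lambda_{j}'=s\lambda_{j}$. Blow up the point $z=s=0$. The covers $Y$ then form a smooth surface $\mathcal{Y}$ over a disc, with central fiber $X_{1}\cup X_{2}$. Here $X_{1}$ is $X$ with the coordinate $z$, and $X_{2}$ is $X$ with the coordinate $z/s$ and with $\sigma$ acting as $\sigma^{-1}$. The $n$ nodes lie over 0 on $X_{1}$ and over $\infty$ on $X_{2}$. We use the given homology basis on both components, and $n-1$ vanishing cycles as the remaining $\mathfrak{a}$-cycles.

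\emph{The differentials.} Let $\overline{a}$ be the inverse of $a$ in $\widehat{A}$. The corresponding function on $Y$ is $y_{a}^{Y}=y_{a}(z)s^{t_{\overline{a}}}y_{\overline{a}}(z/s)$. For $k\geq t_{\overline{a}}$, the differential $z^{k}dz/y_{a}^{Y}$ tends to $z^{k-t_{\overline{a}}}dz/y_{a}$ on $X_{1}$ and to 0 on $X_{2}$. For $k<t_{\overline{a}}$ we multiply it by $y_{a}(0)s^{t_{\overline{a}}-1-k}$. It then tends on $X_{2}$ to the differential $z^{k}dz/y_{\overline{a}}$ of $X$. On $X_{1}$ it tends to 0 unless $k=t_{\overline{a}}-1$, when the limit has simple poles at the nodes. The residues of these last $n-1$ differentials form a minor of the character table of $A$, with determinant $\doteq n^{n/2-1}$. Let $\delta=\prod_{a}y_{a}(0)^{t_{\overline{a}}}s^{t_{\overline{a}}(t_{\overline{a}}-1)/2}$ be the product of the multipliers, and set
\[\nu=\tfrac{1}{2}\textstyle\sum_{a\in\widehat{A}}\sum_{j}a_{j}(1-a_{j})=\sum_{j}n(o_{j}^{2}-1)/12o_{j}^{2}.\]
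Then $\delta\det C_{Y}\sim(2\pi)^{n-1}n^{n/2-1}(\det C)^{2}$, and the definition of $\Lambda$ gives $\Lambda_{Y}\sim\delta s^{\nu}\Lambda^{2}$. By Lemma \ref{double} and Equation \eqref{kappaY},
\begin{equation}
c(Y)\sim s^{n\nu}(\kappa\Lambda\det C)^{2n}. \label{cY}
\end{equation}
Moreover, let $\mathbf{P}_{i}$ consist of $h$ sections of $\mathcal{Y}$ through general points of $X_{i}$. The same limits give $\Phi_{0}^{Y}(\mathbf{P}_{1},\mathbf{P}_{2})\sim s^{\nu}\Phi_{0}(\mathbf{P}_{1})\Phi_{0}(\mathbf{P}_{2})$.

\emph{The theta functions.} Let $x$ be a fixed rational characteristic on $Y$ for which $x'$ is 0 at the vanishing cycles. Let $w$ be bounded, with its first $2g$ coordinates tending to $(w_{1},w_{2})$. The theta series gives
\begin{equation}
\theta_{Y}[x](w)\to\theta[x_{1}](w_{1})\,\theta[x_{2}](w_{2}), \label{factor}
\end{equation}
where $x_{i}$ consists of the real coordinates of $x$ belonging to $X_{i}$. This applies to a torsion bundle on $\mathcal{Y}$, which has trivial holonomy along the vanishing cycles, and the $x_{i}$ are then its restrictions.

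Let $K_{\mathcal{Y}}$ be the relative dualizing sheaf. Then $K_{\mathcal{Y}}(X_{1})$ restricts to $K_{X}$ on $X_{1}$ and to $K_{X}(2D_{\infty})$ on $X_{2}$. Both degrees are even and $\mathcal{Y}$ retracts onto its central fiber, so this bundle has a square root $\mathcal{S}$. It restricts to $S_{1}$ and $S_{2}(D_{\infty})$ for spin structures $S_{i}$. The coordinates of the characteristic of a spin structure are the values of its quadratic form on the basis cycles, divided by 2. By \cite{Jo}, the value on a simple closed curve depends only on the spin structure near the curve, and it is 0 if that structure extends over a disc. So Equation \eqref{factor} also applies to the characteristic of $\mathcal{S}$, with $x_{i}$ that of $S_{i}$. The divisor $\mathbf{P}_{1}+\mathbf{P}_{2}-D_{\infty}$ differs from $\mathcal{S}$ by a bundle of degree 0 on both components, whose Abel--Jacobi image converges in the generalized Jacobian. Hence its characteristic $w$ is as above, with $w_{i}$ the characteristic of $\mathbf{P}_{i}-D_{\infty}$ on $X$.

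Fix a rational $e$ on $X$ with $\theta[e]\neq0$, and let $L$ be its bundle. Twisting $\mathcal{S}$ by a torsion bundle, we get $\mathcal{L}$ on $\mathcal{Y}$ with restrictions $L$ and $L(D_{\infty})$. Its characteristic $e_{Y}$ satisfies $\theta_{Y}[e_{Y}]\sim\theta[e]^{2}$.

\emph{The determinant.} Near $X_{i}$, the sections $\sqrt{dt}$ of $\mathcal{L}$ converge to those of $L$ after multiplication by a power of $s$ that depends only on $i$. This power cancels in $\ell$, and in the unit frames of the torsion bundle $\widetilde{\eta}_{\sigma}=\mathcal{L}\otimes\sigma^{*}\mathcal{L}^{-1}$. Restriction to $X_{2}$ gives an exact sequence
\[0\to\mathcal{H}(\eta_{\sigma})\to H^{0}\big(X_{1}\cup X_{2},\widetilde{\eta}_{\sigma}\otimes K_{\mathcal{Y}}(D_{\infty})\big)\to\mathcal{H}(\eta_{\sigma^{-1}})\to0.\]
The middle space has dimension $2h$, so it is the central fiber of a vector bundle over the disc. Extend $\Phi_{\eta_{\sigma}}\wedge\Phi_{\eta_{\sigma^{-1}}}$ to a section $\Phi(s)$ of its determinant. Evaluating at $(\mathbf{P}_{1},\mathbf{P}_{2})$, and using Equations \eqref{Phi} and \eqref{factor}, we find that $\Phi_{\widetilde{\eta}_{\sigma}}^{Y}\sim s^{\nu}\Phi(s)$.

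Over $\lambda_{j}'$, the coordinate $(j,P,Q,b,c)$ of $\ell$ is $s^{-(c-b)/o_{j}}$ times the one defined with $z/s$ in place of $z$. The product of these factors is $s^{-2n\nu}$. After they are removed, $\ell$ tends to a block triangular map, and both diagonal blocks are the map $\ell$ of $L$. Therefore $\mathcal{D}_{Y}(e_{Y})\sim s^{-n\nu}\mathcal{D}(e)^{2}$.

Proposition \ref{proportional} for $Y$ and Equation \eqref{cY} now give $\theta[e]^{4n}\doteq(\kappa\Lambda\det C)^{2n}\mathcal{D}(e)^{2}$ in the limit, which is the assertion.
\end{proof}

Combining Propositions \ref{proportional} and \ref{constant} with Lemma \ref{explicit} yields our first main result.

\begin{thm}
For every abelian cover of $\mathbb{CP}^{1}$ and every characteristic $e$ of class at most 2, in particular for every $A$-invariant one, we have
\[\theta[e]^{2n}\doteq(\kappa\det C)^{n}\prod_{i<j}(\lambda_{i}-\lambda_{j})^{m_{ij}}\cdot\det M_{e},\qquad\kappa=\frac{\prod_{j}o_{j}^{n/4o_{j}}}{(2\pi n)^{g}\,n^{n/2}}.\] \label{main}
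\end{thm}

\begin{rmk}
In class 1, Lemma \ref{classone} turns this into Theorem \ref{KZthm}, with $\alpha\doteq(2\pi)^{-g}n^{-(g+1)/2}\prod_{j}o_{j}^{n/4o_{j}}$ for every $e$. For $n=2$ this is Thomae's value $(2\pi)^{-g}$. \label{alpha}
\end{rmk}

\section{Recovering Monodromy from Theta Constants \label{Rigid}}

From now on the $\lambda_{j}$ vary, carrying the paths and the homology basis with them. The matrices $G_{j}$ and the rational coordinates of $e$ stay fixed, and we write $\partial_{i}=\partial/\partial\lambda_{i}$. The goal of this section is to show that proportional theta constants have closely related monodromy.

Where $\theta[e]\neq0$, the bundle $z_{*}L(1)$ is trivial. So a basis of $H^{0}(L(D_{\infty}))$ gives the rows of a matrix $\Psi(z)$ with $\Psi(\infty)=I$, which is holomorphic and invertible away from the $\lambda_{j}$. By Equation \eqref{local}, along the $j$th path
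\[\Psi=H_{j}(z)(z-\lambda_{j})^{\Theta_{j}},\]
with $H_{j}$ holomorphic and invertible at $\lambda_{j}$. Put $R_{j}=H_{j}(\lambda_{j})\Theta_{j}H_{j}(\lambda_{j})^{-1}$. As the monodromy is constant, Liouville's theorem gives Schlesinger's equations
\begin{equation}
\partial_{z}\Psi=\sum_{j}\frac{R_{j}}{z-\lambda_{j}}\Psi,\qquad\partial_{i}\Psi=\frac{-R_{i}}{z-\lambda_{i}}\Psi,\qquad\partial_{i}R_{j}=\frac{[R_{i},R_{j}]}{\lambda_{i}-\lambda_{j}}\quad(i\neq j). \label{schl}
\end{equation}
Let $e'$ be a second rational characteristic, whose data carry a prime. We call $e$ and $e'$ \emph{proportional} if $\theta[e]\not\equiv0$ and $\theta[e']/\theta[e]$ is a non-zero constant. The next computation is Korotkin's \cite{Kr}.

\begin{lem}
If $e$ and $e'$ are proportional, then $\tr R_{i}R_{j}=\tr R_{i}'R_{j}'$ for all $i$ and $j$. \label{gram}
\end{lem}

\begin{proof}
The entries of $\Psi(z')^{-1}\Psi(z)/(z-z')$ are the values of the Szeg\H{o} kernel $S$ of $L$ at the points over $z$ and $z'$, since they have its defining pole. Let $\omega_{k}$ be the normalized differentials and $\omega$ the canonical bidifferential, and let subscripts on $\theta=\theta[e]$ denote derivatives at $w=0$. The constant term of $S$ on the diagonal is $\pm\sum_{k}(\log\theta)_{k}\omega_{k}$, and Corollary 2.12 of \cite{Fa} states that
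\[-S(P,Q)S(Q,P)=\omega(P,Q)+\textstyle\sum_{k,l}(\log\theta)_{kl}\,\omega_{k}(P)\omega_{l}(Q).\]
Sum over the points of one fiber, on which each $\omega_{k}$ has trace 0. This gives
\[\tr(\Psi^{-1}\partial_{z}\Psi)^{2}dz^{2}=\sum_{P}\sum_{k,l}\frac{\theta_{kl}}{\theta}\omega_{k}(P)\omega_{l}(P)-\sum_{P\neq Q}\omega(P,Q).\]
Rauch's formula (see Section 6 of \cite{KZ}) reads $\partial_{j}\tau_{kl}=2\pi i\sum_{z(P)=\lambda_{j}}\mathrm{Res}_{P}\frac{\omega_{k}\omega_{l}}{dz}$. Together with the heat equation, it shows that $\frac{1}{2}\mathrm{Res}_{\lambda_{j}}\tr(\Psi^{-1}\partial_{z}\Psi)^{2}$ equals $\partial_{j}\log\theta[e]$ plus a term independent of $e$. By Equation \eqref{schl}, applying $\partial_{i}$ with $i\neq j$ to this residue gives $\tr(R_{i}R_{j})/(\lambda_{i}-\lambda_{j})^{2}$. The case $i=j$ holds because $\tr\Theta_{j}^{2}$ does not depend on $e$.
\end{proof}

We now transfer this equality from the residues to the monodromy.

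\begin{prop}
If $e$ and $e'$ are proportional, then for all but at most $3n^{4}$ indices $j$ we have $\tr\Theta_{i}\Theta_{j}=\tr\Theta_{i}'\Theta_{j}'$ for every $i$. \label{rigidity}
\end{prop}

\begin{proof}
Let $\mathfrak{g}$ be the algebra of pairs of $n\times n$ matrices, of dimension $d=2n^{2}$, with the invariant form $\langle(x,x'),(y,y')\rangle=\tr xy-\tr x'y'$. In this proof $\Psi$, $H_{j}$, $R_{j}$, $G_{j}$, and $\Theta_{j}$ denote the pairs formed from $e$ and $e'$. By Lemma \ref{gram}, $\langle R_{i},R_{j}\rangle=0$.

Let $\mathbb{K}$ be the field of meromorphic functions on a small ball in the $\lambda$-space where $\theta[e]\neq0$. On $\mathfrak{g}\otimes\mathbb{K}(z)$ define $\nabla_{i}\varphi=\partial_{i}\varphi+[R_{i},\varphi]/(z-\lambda_{i})$. Equation \eqref{schl} gives
\begin{equation}
\partial_{i}(\Psi^{-1}\varphi\Psi)=\Psi^{-1}(\nabla_{i}\varphi)\Psi,\qquad\partial_{i}\langle\varphi(\lambda_{j}),R_{j}\rangle=\langle(\nabla_{i}\varphi)(\lambda_{j}),R_{j}\rangle, \label{nabla}
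\end{equation}
the latter when $j\neq i$ and $\varphi$ is finite at $\lambda_{j}$. Consider the smallest $\mathbb{K}(z)$-subspace that contains all the $R_{i}$ and is stable under all the $\nabla_{i}$. It has a basis $\varphi_{1},\ldots,\varphi_{p}$ with $p\leq d$, in which each $\varphi_{k}$ is either some $R_{i}$ or some $\nabla_{i}\varphi_{l}$ with $l<k$. Then $\varphi_{k}$ is finite at $z=\infty$ and has at most $k-1$ poles, counted with multiplicity. So a non-zero maximal minor of the basis has at most $d(d-1)/2$ zeros. Discard the indices of the operators $\nabla_{i}$ that were used, and the indices $j$ for which $\lambda_{j}$ is such a zero. At most $d(d+1)/2\leq3n^{4}$ indices are lost. For every other $j$ the vectors $\varphi_{k}(\lambda_{j})$ are independent, and by Equation \eqref{nabla} and induction they are orthogonal to $R_{j}$.

Let $U\subseteq\mathfrak{g}$ be the span of the $\Psi^{-1}\varphi_{k}\Psi$ at a general point $(z,\lambda)$. By Equation \eqref{nabla} it does not depend on $\lambda$. All our functions are invariant under simultaneous translation of $z$ and the $\lambda_{i}$, so it does not depend on $z$ either. As the $\varphi_{k}$ are single-valued, $U$ is stable under conjugation by each $G_{i}$. Let $\pi_{i}$ be the average of the conjugations by the powers of $G_{i}$. It preserves $U$. Since the eigenvalues of $\Theta_{i}$ differ by less than 1, $\pi_{i}$ is the projection onto the centralizer of $\Theta_{i}$. Thus $U$ contains
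\[\pi_{i}(\Psi^{-1}R_{i}\Psi)=\pi_{i}(H_{i}^{-1}R_{i}H_{i}),\]
and letting $z\to\lambda_{i}$ shows that $\Theta_{i}\in U$ for every $i$.

Take $j$ that was not discarded, a general $\lambda$, and $x=\pi_{j}\Theta_{i}\in U$. Then $\Psi x\Psi^{-1}=H_{j}xH_{j}^{-1}$ lies in the span of the $\varphi_{k}(z)$ for $z$ near $\lambda_{j}$. By independence this persists at $z=\lambda_{j}$. Hence
\[0=\langle H_{j}(\lambda_{j})xH_{j}(\lambda_{j})^{-1},R_{j}\rangle=\langle x,\Theta_{j}\rangle=\langle\Theta_{i},\Theta_{j}\rangle.\qedhere\]
\end{proof}

Given the tuple of $e$, call an index $k$ \emph{rigid} if the following holds: whenever $e'$ is proportional to $e$ and $G_{j}'=G_{j}$ for all $j<k$, we also have $G_{k}'=G_{k}$.

\begin{cor}
All but at most $3n^{6}+n^{2}$ indices are rigid, by a criterion that involves only $G_{1},\ldots,G_{k}$. \label{rigid}
\end{cor}

\begin{proof}
Start with $3n^{4}+1$ empty sets. Go through the $\Theta_{j}$ in order, and add each one to some set that stays linearly independent, if there is such a set. At most $n^{2}(3n^{4}+1)$ matrices get placed. If $\Theta_{k}$ is not placed, then it lies in the span of each of $3n^{4}+1$ disjoint sets of earlier matrices. Given $e'$ as above, one of these sets avoids the exceptions of Proposition \ref{rigidity}, so $\tr\Theta_{k}^{2}=\tr\Theta_{k}'\Theta_{k}$. Both matrices are Hermitian and have the same norm, so they are equal.
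\end{proof}

\section{Formulae by Radicals \label{Rad}}

We now determine the range of each type of formula, using the action of braids. The generator $\beta_{i}$ of the braid group acts on tuples by
\[(G_{i},G_{i+1})\mapsto(G_{i}G_{i+1}G_{i}^{-1},G_{i}).\]
Such moves describe changes of the system of paths and of the numbering, and these alter neither $F_{e}$ nor $\Gamma_{e}$. They can carry any entry unchanged to any position, conjugating the entries that it passes. The fundamental group of the space of branching values is the pure braid group $\mathcal{P}$. Continuation along a pure braid takes $F_{e}$ to $\doteq F_{e'}$, where $e'$ has the transformed tuple. So if a pure braid fixes a power of $F_{e}\not\equiv0$, then $e'$ is proportional to $e$.

We need a property of the Burau representation in arbitrary characteristic. Let $\mathbb{F}$ be an algebraically closed field, $\zeta\in\mathbb{F}\setminus\{0,1\}$, and $p\geq7$. The braid group $\mathcal{B}$ on $p$ strands acts on $E=\mathbb{F}^{p}/\mathbb{F}(1,\ldots,1)$ by
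\begin{equation}
\beta_{i}c=c+(c_{i+1}-c_{i})\xi_{i},\qquad\xi_{i}=\zeta1_{\{i\}}-1_{\{i+1\}}. \label{burau}
\end{equation}

\begin{lem}
Let $Z$ be any term of the derived series of the pure braid group in $\mathcal{B}$, and let $0\neq c\in E$. Then some element of $Z$ changes $c_{2}-c_{1}$. \label{nonsolv}
\end{lem}

\begin{proof}
Let $E_{0}$ be the span of the $\xi_{i}$, so that $\dim E_{0}\geq5$. A non-zero submodule of $E$ contains some $\xi_{i}$, hence its neighbors, hence $E_{0}$. In particular $E_{0}$ is irreducible. On it $\beta_{i}-1$ has rank 1, and $\beta_{i}^{2}=\zeta+(1-\zeta)\beta_{i}$.

Let $N$ be a normal subgroup of $\mathcal{B}$ that does not act on $E_{0}$ by scalars. We claim that it acts irreducibly. Otherwise some $\beta_{i}$ moves an irreducible $N$-submodule $U$. Then $U\cap\beta_{i}U=0$, which forces $\dim U=1$. By Clifford's theorem $E_{0}$ is a sum of at least two weight spaces of $N$, and $\mathcal{B}$ permutes them transitively. So there are $i$ and a weight vector $v$ such that $\beta_{i}v$ has a different weight. But then $\beta_{i}^{2}v=\zeta v+(1-\zeta)\beta_{i}v$ is not a weight vector, which is absurd.

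Next, $[N,N]$ is not scalar either. Indeed, by Schur's lemma some commutator $y=[\beta_{i},x]$ with $x\in N$ acts non-trivially. As $y-1$ has rank at most 2, $y$ is not scalar. By the claim, some $y'=[y,x']$ with $x'\in N$ acts non-trivially, and $y'-1$ has rank at most 4.

Since $\beta_{1}^{2}$ is not scalar, it follows that $Z$ is irreducible on $E_{0}$. The $Z$-invariants in $E$ form a $\mathcal{B}$-submodule not containing $E_{0}$, so they vanish. The vectors $xc-c$ with $x\in Z$ thus span a non-zero $Z$-submodule of $E_{0}$, which must be all of $E_{0}$. As $c_{2}-c_{1}$ does not vanish on $\xi_{2}$, we are done.
\end{proof}

Call $\sigma\in A$ \emph{frequent} if $\sigma_{j}=\sigma$ for at least $7n^{6}$ indices $j$. A function is \emph{expressible by radicals} if it lies in a field obtained from $\mathbb{C}(\lambda_{1},\ldots,\lambda_{r})$ by successively adjoining roots.

\begin{thm}
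Assume that the frequent elements generate $A$, and let $e$ be rational with $F_{e}\not\equiv0$.
\begin{enumerate}[(i)]
\item A power of $F_{e}$ is rational in the $\lambda_{j}$ if and only if $e$ has class 1.
\item A power of $F_{e}$ is rational in the $\lambda_{j}$ and in roots of their differences if and only if $e$ has class at most 2.
\item $F_{e}$ is expressible by radicals if and only if $e$ has finite class.
\end{enumerate}
The ``if'' parts hold for every abelian cover. \label{range}
\end{thm}

\begin{proof}
We write $\gamma_{k}$ for the terms of a lower central series, and use Lemma \ref{class} throughout. The ``if'' parts of (i) and (ii) are Theorems \ref{KZthm} and \ref{main}. For (iii), recall that $\theta[e]^{2}$ is a Siegel modular form of weight 1 for a congruence subgroup \cite{Ig}. So $F_{e}$ is a quotient of two algebraic sections of the Hodge line bundle, and is an algebraic function. Pure braids act trivially on the abelianization of the free group, so $\gamma_{k}\mathcal{P}$ acts trivially on its quotient by $\gamma_{k+1}$ (see \cite{An}). If $e$ has class at most $k$, then $\gamma_{k}\mathcal{P}$ therefore multiplies each branch of $F_{e}$ by roots of unity. Hence the monodromy group of $F_{e}$ is solvable, as required.

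\emph{The converse in (iii).} Let $F_{e}$ be expressible by radicals, so that some term of the derived series of $\mathcal{P}$ fixes it. Suppose that $\Gamma_{e}$ is not nilpotent. Then it has a maximal subgroup that is not normal. On the cosets it acts as a non-abelian primitive solvable group, whose unique minimal normal subgroup is regular and self-centralizing. The diagonal subgroup of $\Gamma_{e}$ has a non-trivial abelian normal image, which must be that subgroup. So the point stabilizer is a non-trivial quotient of $A$ acting irreducibly. In other words, $\Gamma_{e}$ acts transitively on a finite field by affine maps, and the linear part is a non-trivial character of $A$. Choose a frequent $\sigma$ on which this character has a value $\zeta\neq1$.

Number the points so that $\sigma_{j}=\sigma$ for $j\leq m=7n^{6}$, and let $c_{j}$ be the fixed point of $G_{j}$ for these $j$. We may assume that $c_{m-1}\neq c_{m}$. Indeed, if two neighboring $c_{j}$ differ, we move that pair to the positions $m-1$ and $m$. If all the $c_{j}$ are equal, then some later $G_{j}$ moves this point; we bring it to the position $m+1$ and apply $\beta_{m}^{2}$.

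By Corollary \ref{rigid} there are rigid indices $k$ and $k+1$ with $k\leq6n^{6}+2n^{2}+1$. The strands $k,\ldots,m$ then number at least 7, and their braids act on the non-constant vector $(c_{k},\ldots,c_{m})$ by Equation \eqref{burau}. A sufficiently deep term of the derived series of their pure braid group fixes $F_{e}$ and $G_{1},\ldots,G_{k-1}$. By rigidity it fixes $G_{k}$, and then $G_{k+1}$. It thus fixes $c_{k+1}-c_{k}$, contradicting Lemma \ref{nonsolv}.

\emph{The converse in (ii).} Now $[\mathcal{P},\mathcal{P}]$ fixes a power of $F_{e}$, and $\Gamma_{e}$ is nilpotent by (iii). Take two entries $b$ and $c$ of the tuple and a frequent $\sigma$. Move $b$ and $c$ to the end, use Corollary \ref{rigid} to choose an earlier rigid index $k$ with $\sigma_{k}=\sigma$, and put $a=G_{k}$. Then move $b$ and $c$ to the positions $k+1$ and $k+2$, which keeps $k$ rigid. Applying $\beta_{k}^{2}$, $\beta_{k+1}^{2}$, $\beta_{k}^{-2}$, and $\beta_{k+1}^{-2}$ in this order replaces $a$ by $x^{-1}ax$, where $x=cb_{1}c^{-1}b_{1}^{-1}$ and $b_{1}=aba^{-1}$. By rigidity $a$ commutes with $x$. Hence it commutes with $[c,b]$ modulo $\gamma_{4}\Gamma_{e}$. But $\gamma_{2}\Gamma_{e}$ is diagonal, so $\Gamma_{e}$ acts on it through $A$, which is generated by the frequent elements. Thus $\gamma_{3}\Gamma_{e}\subseteq\gamma_{4}\Gamma_{e}$, and nilpotency gives $\gamma_{3}\Gamma_{e}=1$.

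\emph{The converse in (i).} By (ii), commutation in $\Gamma_{e}$ depends only on conjugacy classes. Move any $n+1$ or fewer entries to the end, and choose an earlier rigid $k$ with a prescribed frequent $\sigma_{k}$. Bringing each of these entries in turn to the position $k+1$ and applying $\beta_{k}^{2}$ shows that it commutes with $G_{k}$. So, given two entries $b$ and $c$, we can successively choose entries over all the frequent elements that commute with $b$, with $c$, and with one another. They generate an abelian group that maps onto $A$. As $b$ and $c$ differ from elements of this group by diagonal matrices, they commute. Hence $\Gamma_{e}$ is abelian.
\end{proof}

\begin{rmk}
If $A$ is a $p$-group, then $\bigcup_{k}J_{k}$ is the whole $p$-power torsion of $J(X)$. A characteristic of finite class exists, namely $\frac{1}{2}\mathrm{div}(dz)$ for odd $p$ and any spin structure for $p=2$. So these characteristics are dense. Every such cover therefore has infinitely many non-vanishing theta constants with $F_{e}$ expressible by radicals, even if none of them has class 1.
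\end{rmk}

\section{Examples of Exponent Two \label{Ex}}

We conclude by writing out Theorem \ref{main} for Klein covers and for hyperelliptic curves.

Let $A$ be the Klein 4-group, so that $r=g+3$. For $k=1,2,3$ let $f_{k}$ be the monic polynomial, of degree $r_{k}$, whose roots are the branching values of the $k$th non-trivial element of $A$. Let $\mathcal{R}$ be the product of the three pairwise resultants. Consider triples of polynomials with $\deg p_{k}<\frac{r-r_{k}}{2}$. To each root $\lambda$ of $f_{1}$ attach the linear form
\[(p_{1},p_{2},p_{3})\mapsto p_{2}(\lambda)\sqrt{f_{2}(\lambda)}\pm p_{3}(\lambda)\sqrt{-f_{3}(\lambda)},\]
and do the same for $f_{2}$ and $f_{3}$ with the indices permuted cyclically. These forms make up an $r\times r$ matrix $N$.

Let $e$ be invariant but not of class 1. Then $\mathbb{C}^{4}=\mathbb{C}^{2}\otimes\mathbb{C}^{2}$, and $G_{j}=\pm i\varsigma_{k}\otimes I$ at the roots of $f_{k}$, where the $\varsigma_{k}$ are the Pauli matrices. Every choice of signs with $\prod_{j}G_{j}=I$ occurs, and changing the $j$th sign changes the sign in the $j$th row of $N$. The $w_{\sigma,a}$ are tensor products of Pauli and identity matrices. So $M_{e}$ is obtained from four copies of one $r\times r$ matrix by row operations of determinant $\doteq4^{r}$. That matrix is $N$, with the $j$th row divided by $\prod_{i\neq j}(\lambda_{j}-\lambda_{i})^{1/2}$. Theorem \ref{main} becomes
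\begin{equation}
\theta[e]^{2}\doteq\frac{\det C\cdot\det N}{2(4\pi)^{g}\sqrt{\mathcal{R}}}. \label{klein}
\end{equation}

When the $r_{k}$ are odd there is no invariant divisor of degree $g-1$, by Proposition 8.2 of \cite{KZ} and the remark following it. These covers nevertheless have a Thomae formula.

\begin{prop}
If the $r_{k}$ are odd, then for any branching values Equation \eqref{klein} gives a non-zero theta constant for some invariant $e$.
\end{prop}

\begin{proof}
The determinant of $N$ is a polynomial of degree at most 1 in each sign. Keep the first term in $\frac{r_{k}+1}{2}$ of the rows of $f_{k}$, and the second term in the others. Then each $p_{k}$ occurs in $\frac{r-r_{k}}{2}$ rows, so the corresponding coefficient is a product of three Vandermonde determinants and non-zero radicals. Hence $\det N\neq0$ for some choice of signs. For admissible signs $z_{*}L=E\oplus E$ with $E$ of rank 2 and degree $-2$, and $\ker N=H^{0}(\mathrm{End}(E)(-1))$ as in Lemma \ref{kernel}. Any other choice differs from an admissible one in a single sign. This replaces $E$ by an elementary modification of odd degree, for which that space is non-zero. So our choice is admissible.
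\end{proof}

For example, take $f_{1}=(z-\lambda_{1})(z-\lambda_{2})$, $f_{2}=(z-\lambda_{3})(z-\lambda_{4})$, and $f_{3}=1$, so that $g=1$. Put $x^{2}=(\lambda_{1}-\lambda_{3})(\lambda_{2}-\lambda_{4})$ and $y^{2}=(\lambda_{1}-\lambda_{4})(\lambda_{2}-\lambda_{3})$. Then $\det N\doteq2xy(x\pm y)$. Remark \ref{alpha} for the even characteristic of class 1, and Equation \eqref{klein} for the other two, give
\[\theta[e]^{2}\doteq\frac{C}{2\pi}\sqrt{xy}\qquad\text{and}\qquad\theta[e]^{2}\doteq\frac{C}{2\pi}\cdot\frac{x\pm y}{2}\]
respectively. These are Gauss's relations between the theta constants at $\tau$ and at $\tau/2$, which provides a check on $\kappa$.

\smallskip

Finally, let $X$ be the hyperelliptic curve $y^{2}=f(z)$, with $f$ monic of degree $2g+2$, and let $e$ have order 4. The point $2e$ corresponds to a factorization $f=f_{1}f_{2}$ into monic factors of even degree, and $G_{j}=\pm i\varsigma_{k}$ at the roots of $f_{k}$. With $N$ and $\mathcal{R}$ formed from $f_{1}$, $f_{2}$, and $f_{3}=1$, Theorem \ref{main} gives
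\[\theta[e]^{4}\doteq\frac{(\det C)^{2}\det N}{2^{g+1}(2\pi)^{2g}\,\mathcal{R}^{1/4}}.\]
In this case an expression for $\theta[e]^{4}$ as a sum of products can also be obtained from Riemann's quartic relation and Thomae's formula. For $2g+2\geq448$, Theorem \ref{range} says that a non-zero $F_{e}$ is expressible by radicals exactly when the order of $e$ is a power of 2. Roots of differences suffice for a power of $F_{e}$ exactly when this order divides 4.

\end{document}
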